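# A short proof of Huang's theorems on associative algebras and intertwining operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang identified logarithmic intertwining operators with module maps over his algebras $A^\infty(V)$ and $A^N(V)$. We give a short proof of both of his main theorems. The key point is that the Jacobi identity is equivalent to compatibility with his two matrix products, because a nonzero rational function has as many zeros as poles. We also correct a finiteness convention that matters when the target has weights in infinitely many classes modulo $\mathbb Z$.

## 1. The theorem and its history

### Definitions

Let $V$ be a vertex operator algebra over $\mathbb C$, with $Y(v,x)=\sum v_{(n)}x^{-n-1}$. Formulas containing $\operatorname{wt}v$ are extended linearly from homogeneous $v$.

A *graded module* is a weak $V$-module $X=\bigoplus_{k\in\mathbb N}X(k)$ on which $v_{(n)}$ has degree $\operatorname{wt}v-n-1$. Let $\pi_k$ be the projection onto the *level* $X(k)$, and put
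$$X_{\le N}=\bigoplus_{k\le N}X(k),\qquad v_{kl}=v_{(\operatorname{wt}v-1+l-k)}\,\pi_l .$$
Thus $v_{kl}$ maps level $l$ to level $k$ and kills the other levels.

A *module* means a lower-bounded generalized $V$-module $W=\bigoplus_h W_{[h]}$. Its generalized weight spaces may be infinite-dimensional. Let $\Gamma(W)\subset\mathbb C/\mathbb Z$ be the set of classes of its weights, let $W=\bigoplus_\mu W^\mu$ be the corresponding decomposition, and let $h^\mu$ be the lowest weight of $W^\mu$. Then $W$ is a graded module with $W(k)=\bigoplus_\mu W_{[h^\mu+k]}$. Huang writes $\Omega^0_N(W)$ for $W_{\le N}$. The contragredient is $W'=\bigoplus_h W_{[h]}^*$.

Fix modules $W_1,W_2,W_3$. Let $\mathcal V$ be the space of logarithmic intertwining operators $\mathcal Y:W_1\otimes W_2\to W_3[\log x]\{x\}$. These are defined by lower truncation, the Jacobi identity and the $L(-1)$-derivative property [HLZ, Definition 3.10].

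Let $U(W)$ be the space of column-finite $\mathbb N\times\mathbb N$ matrices over $W$. Write $[w]_{kl}$ for the matrix whose only entry is $w$, in position $(k,l)$. For $k,n,l\in\mathbb N$ put
$$T(x)=\sum_{m=0}^n\binom{n-k-l-1}{m}x^{n-k-l-1-m}.$$
Huang's products are
$$\begin{aligned}
[v]_{kn}\diamond[w]_{nl}&=\big[\operatorname{Res}_xT(x)(1+x)^{l+\operatorname{wt}v}\,Y(v,x)w\big]_{kl},\\
[w]_{kn}\diamond[v]_{nl}&=\big[\operatorname{Res}_xT(x)(1+x)^{k-\operatorname{wt}v}\,Y\big(v,\tfrac{-x}{1+x}\big)w\big]_{kl},
\end{aligned}\tag{1}$$
extended by the rule of matrix multiplication. The first formula also defines the product on $U(V)$. Matrices act, by summing over their entries, through
$$\vartheta_W([v]_{kl})=v_{kl},\qquad 
\vartheta_{\mathcal Y}([w]_{kl})=\sum_{\nu\in\Gamma(W_3)}\pi_k\,\mathcal Y^\nu(w,1)\,\pi_l .\tag{2}$$
Here $\mathcal Y^\nu$ is the component of $\mathcal Y$ in $W_3^\nu$, and we set $x=1$, $\log x=0$. Formula (5) below shows that each term makes sense and is the coefficient that Huang extracts by a residue.

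For $N\in\mathbb N\cup\{\infty\}$, let $\mathcal V^N\subset\mathcal V$ consist of the operators for which the sum in (2) is finite on every vector whenever $k,l\le N$. **If $\Gamma(W_3)$ is finite, then $\mathcal V^N=\mathcal V$.**

Let $Q(V)=\bigcap_W\ker\vartheta_W$, the definition adopted in [H, Remark 3.4]. Let $Q(W_1)=\bigcap\ker\vartheta_{\mathcal Y}$, where $W_2$, $W_3$ and $\mathcal Y$ all vary. Since $\ker\vartheta_{\mathcal Y}=\bigcap_\nu\ker\vartheta_{\mathcal Y^\nu}$, it suffices here to use targets with one class of weights. Put
$$A=A^\infty(V)=U(V)/Q(V),\qquad B=A^\infty(W_1)=U(W_1)/Q(W_1).$$
Let $A^N\subset A$ and $B^N\subset B$ be the images of the matrices supported on $k,l\le N$. We shall prove along the way that $A$ is an associative algebra and $B$ an $A$-bimodule.

Finally, let $M=W_{\le N}$ for a module $W$, and let $\beta$ be a lower bound for the real parts of its weights. Huang's module $S^N_{\rm voa}(M)$ is defined by generators and relations. One starts with the free module generated by $M$: every $L(0)$-equivariant linear map from $M$ to a module whose weights have real part $\ge\beta$ extends uniquely to it [H2, Theorem 4.7]. One then imposes, for $m\in W(l)$ and $l\le N$,
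$$v_{(\operatorname{wt}v-1+l-k)}m=\begin{cases}0,&k<0,\\ \vartheta_W([v]_{kl})m,&0\le k\le N.\end{cases}\tag{3}$$

### Statement

**Theorem** (cf. [H, Theorems 5.5 and 6.7]).

**(a)** *The formula $\rho(\mathcal Y)(b\otimes w_2)=\vartheta_{\mathcal Y}(b)w_2$ defines a linear isomorphism*
$$\rho:\mathcal V^\infty\longrightarrow\operatorname{Hom}_A(B\otimes_AW_2,\,W_3).$$

**(b)** *Let $N\in\mathbb N$, and suppose $W_2\cong S^N_{\rm voa}((W_2)_{\le N})$ and $W_3'\cong S^N_{\rm voa}((W_3')_{\le N})$. Then the same formula defines a linear isomorphism*
$$\rho^N:\mathcal V^N\longrightarrow\operatorname{Hom}_{A^N}\big(B^N\otimes_{A^N}(W_2)_{\le N},\,(W_3)_{\le N}\big).$$

For finite $\Gamma(W_3)$ these are exactly Huang's two theorems. For infinite $\Gamma(W_3)$ he restricts to a subspace of $\mathcal V^\infty$, by requiring that each $\mathcal Y(w,x)w_2$ involve only finitely many classes of powers of $x$. With that convention both maps are injective but can fail to be surjective, as Section 5 shows. The theorem gives the correct domains in all cases.

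### Previous work

The prototype is the fusion rules theorem of Frenkel and Zhu [FZ], corrected and proved by Li [Li]; see also Liu [Liu]. Huang and Yang [HY] gave a logarithmic version for higher Zhu algebras, under strong hypotheses on $W_2$ and $W_3'$. Yiyi Zhu [ZY] treated twisted modules over strongly rational $V$. Recently Xu [X] proved a twisted analogue of (a) for ordinary modules, without logarithms. To my knowledge, Huang's is the only earlier argument in the present generality.

His proof of (a) rests on three long delta-function computations:

1. $\vartheta_{\mathcal Y}$ respects the two products [H, Proposition 4.1].
2. Certain Jacobi elements lie in $Q(W_1)$ [H, Proposition 4.4].
3. These elements reassemble into the Jacobi identity [H, Theorem 5.5].

For (b) he adds a fourth computation [H, Theorem 5.1], an isomorphism of $A$ with its opposite algebra, and an auxiliary bimodule $A^{N,\infty}(W_1)$.

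### What is new

Lemma 2 shows, by counting zeros and poles, that the Jacobi identity is *equivalent* to compatibility with the products (1). After the standard evaluation at $x=1$, this one lemma replaces all three computations.

It also gives a statement stronger than (a), Proposition 3, in which no relations are imposed on $U(W_1)$. So the proof of (a) needs no knowledge of the elements of $Q(V)$ or $Q(W_1)$. These spaces are subtle: Huang's conjectured generators for $Q(V)$ do not suffice [Ad].

Part (b) then follows by cutting with an idempotent. Our argument also supplies a step passed over in [H], the return from $W_3''$ to $W_3$ when weight spaces are infinite-dimensional.

Three ingredients are classical. Evaluation at $x=1$ is the passage to $P(1)$-intertwining maps [HLZ]. The residue form of the Jacobi identity goes back to [FLM, Appendix]. Raising a pole order by means of $L(-1)$ is a device of Zhu [Z]. We prove what we need of each.

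No result of [H] is used. Part (a) uses only the axioms and their standard immediate consequences. Part (b) uses two further textbook facts, stated in Section 4.

**In Sections 2–4 we assume that $W_3$ has one class of weights.** Section 5 removes this assumption.

## 2. The Jacobi identity at $x=1$

Let $R=\mathbb C[t,t^{-1},(t-1)^{-1}]$. For $f\in R$, let $\sum_jf^\infty_jt^j$ and $\sum_jf^0_jt^j$ be its Laurent expansions at $\infty$ and at $0$. For $v\in V$ and $w\in W_1$ put
$$v*_fw=\operatorname{Res}_{t=1}f(t)\,Y(t^{L(0)}v,t-1)w\,\frac{dt}{t}.$$

A *system* is a family of linear maps $I_{kl}:W_1\to\operatorname{Hom}(W_2(l),W_3(k))$, indexed by $k,l\in\mathbb N$. We extend $I_{kl}(w)$ by zero on the other levels. Consider the condition that, for all $k,l,v,w$ and all $f\in R$,
$$I_{kl}(v*_fw)=\sum_{n\ge0}f^\infty_{n-k}\,v_{kn}I_{nl}(w)-\sum_{n\ge0}f^0_{l-n}\,I_{kn}(w)v_{nl}.\tag{J}$$
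Both sums are finite.

**Lemma 1.** *The formula $I_{kl}(w)=\pi_k\mathcal Y(w,1)\pi_l$ is a bijection from $\mathcal V$ to the systems satisfying* (J).

*Proof.* In components, the Jacobi identity says that for all $m,p\in\mathbb Z$,
$$\sum_{j\ge0}\binom mj x^{m-j}\mathcal Y(v_{(p+j)}w,x)=\sum_{j\ge0}\binom pj\Big((-x)^jv_{(m+p-j)}\mathcal Y(w,x)-(-x)^{p-j}\mathcal Y(w,x)v_{(m+j)}\Big).\tag{4}$$
Take $v=\omega$, $m=1$, $p=0$. This shows that, given (4), the derivative property is equivalent to
$$x\tfrac{d}{dx}\mathcal Y(w,x)=L(0)\mathcal Y(w,x)-\mathcal Y(L(0)w,x)-\mathcal Y(w,x)L(0).$$
In other words, $x\frac d{dx}$ kills every $x^{-L(0)}\pi_k\mathcal Y(x^{L(0)}w,x)x^{L(0)}w_2$. Here $x^{L(0)}=x^he^{(L(0)-h)\log x}$ on vectors of generalized weight $h$.

A nonzero term $x^nP(\log x)$, with $P$ a polynomial, is killed only if $nP+P'=0$, that is, only if it is constant. So the condition says exactly that
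$$\mathcal Y(w,x)w_2=\sum_{k\ge0}x^{L(0)}I_{kl}(x^{-L(0)}w)\,x^{-L(0)}w_2\qquad(w_2\in W_2(l))\tag{5}$$
for a unique system $I$. Any series (5) is lower truncated. It is a finite sum in each level, with value $I_{kl}(w)w_2$ at $x=1$. Thus intertwining operators are precisely the series (5) that satisfy (4).

For a series (5), identity (4) is equivalent to its specialization at $x=1$. To recover (4) from the specialization, replace $w,w_2$ by $x^{-L(0)}w,\ x^{-L(0)}w_2$, apply $x^{L(0)+m+p+1-\operatorname{wt}v}$, and use $x^{L(0)}v_{(n)}x^{-L(0)}=x^{\operatorname{wt}v-n-1}v_{(n)}$.

Finally, the part of the specialization that maps level $l$ to level $k$ is (J) for $f=t^{m+1-\operatorname{wt}v}(t-1)^p$. Indeed, the three sums in (4) come from the binomial expansions of $t^m(t-1)^p$ at $1$, $\infty$ and $0$. These functions $f$ span $R$. ∎

## 3. Proof of (a)

Fix $k,l$. For $n\in\mathbb N$, with $T$ as in (1), define elements of $R$ by
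$$f_n(t)=t^{l+1}T(t-1),\qquad g_n(t)=-t^{-k-1}T(t^{-1}-1).$$
Substitute $x=t-1$ in the first residue of (1) and $x=t^{-1}-1$ in the second. This gives
$$[v]_{kn}\diamond[w]_{nl}=[v*_{f_n}w]_{kl},\qquad [w]_{kn}\diamond[v]_{nl}=[v*_{g_n}w]_{kl}.\tag{6}$$

By definition, $T$ is a Laurent polynomial with a pole of order at most $k+l+1$ at $0$. Also $T(x)=(x+1)^{n-k-l-1}+O(x^{-k-l-2})$ as $x\to\infty$. Hence:

| | at $t=\infty$ | at $t=0$ | pole order at $t=1$ |
|---|---|---|---|
| $f_n$ | $t^{n-k}+O(t^{-k-1})$ | $O(t^{l+1})$ | $\le k+l+1$ |
| $g_n$ | $O(t^{-k-1})$ | $-t^{l-n}+O(t^{l+1})$ | $\le k+l+1$ |

**Lemma 2.** *A system satisfies* (J) *if and only if, for all $k,n,l,v,w$,*
$$I_{kl}(v*_{f_n}w)=v_{kn}I_{nl}(w),\qquad I_{kl}(v*_{g_n}w)=I_{kn}(w)v_{nl}.\tag{7}$$

*Proof.* The right side of (J) involves only the $f^\infty_j$ with $j\ge-k$ and the $f^0_j$ with $j\le l$. By the table, the equations (7) are therefore exactly the cases $f=f_n$ and $f=g_n$ of (J).

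Conversely, assume (7) and fix $k,l$. Let $E\subset R$ be the subspace of those $f$ for which (J) holds for all $v,w$. It contains every $f_n$ and $g_n$.

The space $E$ is stable under $t\frac d{dt}$. To see this, put $D=L(-1)+L(0)$. The derivative property for modules gives
$$(Dv)_{ij}=(i-j)v_{ij},\qquad Y(t^{L(0)}Dv,t-1)=t\tfrac d{dt}Y(t^{L(0)}v,t-1).$$
Integration by parts then gives $(Dv)*_fw=-v*_{tf'}w$. So (J) for the pair $(Dv,f)$ is the negative of (J) for $(v,tf')$.

In particular $E$ contains $(t\frac d{dt})^jf_0$ for every $j\ge0$. Since $f_0=t^{l+1}(t-1)^{-k-l-1}$, this function has a pole of order exactly $k+l+1+j$ at $1$. To prove that a given $f\in R$ lies in $E$, we may therefore assume that its pole at $1$ has order at most $k+l+1$. Now consider
$$f-\sum_{n\ge0}f^\infty_{n-k}\,f_n+\sum_{n\ge0}f^0_{l-n}\,g_n .$$
By the table, this function vanishes to order at least $k+1$ at $\infty$ and at least $l+1$ at $0$. Its only possible pole is at $1$, of order at most $k+l+1$. It has more zeros than poles, so it is zero. Hence $f\in E$. ∎

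**Proposition 3.** *The map $\mathcal Y\mapsto\vartheta_{\mathcal Y}$ is a bijection from $\mathcal V$ to the linear maps $\theta:U(W_1)\to\operatorname{Hom}(W_2,W_3)$ such that*
$$\theta(a\diamond b)=\vartheta_{W_3}(a)\theta(b),\qquad\theta(b\diamond a)=\theta(b)\vartheta_{W_2}(a)\qquad(a\in U(V),\ b\in U(W_1)).\tag{8}$$

*Proof.* Put $e_k=[\mathbf 1]_{kk}$, which acts on modules as $\pi_k$. The residue theorem gives $\mathbf 1*_fw=(f^\infty_0-f^0_0)w$. By (6) and the table, $e_k\diamond b$ is therefore the $k$-th row of $b$, and $b\diamond e_l$ is its $l$-th column.

Suppose $\theta$ satisfies (8) and $b$ has $(k,l)$-entry $w$. Then $\pi_k\theta(b)\pi_l=\theta([w]_{kl})$. So $\theta$ is obtained, by summing over entries, from the system $I_{kl}(w)=\theta([w]_{kl})$.

For a map obtained from a system, (8) is equivalent to (7), by (6). Lemmas 2 and 1 finish the proof. ∎

Apply the proposition to the vertex operator maps of the summands $W^\mu$ of a module $W$. It shows that each $\vartheta_W$ is multiplicative. So $A$ is an associative algebra with identity $\sum_k e_k$, and its actions on modules are jointly faithful. Likewise (8) shows that $B$ is an $A$-bimodule, because the maps $\vartheta_{\mathcal Y}$ embed it in a product of bimodules $\operatorname{Hom}(W_2,W_3)$.

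Every $\vartheta_{\mathcal Y}$ kills $Q(W_1)$ by definition. Hence Proposition 3 and the tensor–hom adjunction give
$$\mathcal V\;\cong\;\operatorname{Hom}_{A\text{-}A}\big(B,\operatorname{Hom}(W_2,W_3)\big)\;\cong\;\operatorname{Hom}_A(B\otimes_AW_2,W_3).$$
The composite is $\rho$. This proves (a). ∎

## 4. Proof of (b)

We use two standard facts.

* The submodule of a weak module generated by a subspace $M$ is spanned by the vectors $v_{(n)}m$ with $m\in M$ [LL, Proposition 4.5.6].
* For a graded module $X$, the dual $X^\vee=\bigoplus_kX(k)^*$ is a graded module. On it $v_{kl}$ acts as the transpose of $(\gamma v)_{lk}$, where $\gamma=e^{L(1)}(-1)^{L(0)}$ is an involution of $V$. This is the contragredient construction [FHL, §§5.2–5.3], which does not need finite-dimensional levels. Since $W_3$ has one class, $W_3^\vee=W_3'$.

An *$N$-map* is a linear map $W_{\le N}\to X_{\le N}$ commuting with all $v_{kl}$ for $k,l\le N$. It preserves levels, since $\mathbf 1_{kk}=\pi_k$.

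Call a graded module $W$ *$N$-universal* if it is generated by $W_{\le N}$ and, for every graded module $X$, every $N$-map $W_{\le N}\to X_{\le N}$ extends to a $V$-map $W\to X$. The extension is then unique and preserves levels. Graded direct summands of $N$-universal modules are $N$-universal.

**Lemma 4.** *A module $W$ with $W\cong S^N_{\rm voa}(W_{\le N})$ is $N$-universal.*

*Proof.* Put $M=W_{\le N}$ and $S=S^N_{\rm voa}(M)$. Isomorphisms preserve weights, hence levels, so it suffices to treat $S$. The inclusion $M\subset W$ extends to $S$, so $M$ embeds in $S$. The first fact and (3) then show that $S$ has the same lowest weights $h^\mu$ as $W$, and that $S_{\le N}=M$ with the same operators $v_{kl}$.

An $N$-map $\varphi:M\to X_{\le N}$ respects (3) and commutes with $L(0)=\sum_l\omega_{ll}$. The submodule generated by $\varphi(M)$ is spanned by generalized eigenvectors of weights $h^\mu+k$, where $k\ge0$ is the level. It is thus a module whose weights have real part $\ge\beta$. So $\varphi$ extends to $S$, by the definition of $S$. ∎

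**Lemma 5.** *An $A$-module $X$ with $X=\bigoplus_ke_kX$ is a graded module, with $X(k)=e_kX$ and $v_{kl}$ acting as $[v]_{kl}$. Between such modules, the $A$-linear maps are the level-preserving $V$-maps.*

*Proof.* On $X(l)$, let $v_{(\operatorname{wt}v-1+l-k)}$ act as $[v]_{kl}$ if $k\ge0$, and as $0$ if $k<0$. Truncation is clear. The remaining axioms say that $\mathbf 1_{kl}=\delta_{kl}\pi_l$ and that $I_{kl}(u)=u_{kl}$, for $u\in V$, satisfies (J).

Each of these is a finite linear relation among the elements $[v]_{kl}$ and their pairwise products. It holds on every module, hence in $A$, hence on $X$. The last assertion holds because each $ae_l$ is a finite sum of elements $[v]_{kl}$. ∎

**Lemma 6.** *Let $W$ and $X$ be graded modules, with $W^\vee$ $N$-universal. Then every $N$-map $\varphi:X_{\le N}\to W_{\le N}$ extends uniquely to a level-preserving $V$-map $X\to W$.*

*Proof.* The transpose of $\varphi$ is an $N$-map, so it extends uniquely to $W^\vee\to X^\vee$. This proves uniqueness. Transposing back gives a level-preserving $V$-map $F:X\to W^{\vee\vee}$ extending $\varphi$. If the levels of $W$ are finite-dimensional, we are done. In general we must show that $F(X(k))\subset W(k)$.

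Choose a countable basis of $V$. List as $a_1,a_2,\dots$ the products of operators $v_{ij}$, with $v$ in this basis, that lead from level $k$ to a level $\le N$. Put $K_m=W(k)\cap\bigcap_{i\le m}\ker a_i$. Since $W^\vee$ is generated by its levels $\le N$, every functional on $W(k)$ is a finite sum $\sum\lambda_i\circ a_i$. So every functional vanishes on some $K_m$.

It follows that some $K_m$ is zero. Otherwise choose $0\ne u_m\in K_m$ for all $m$, and a basis $b_0,b_1,\dots$ of their span. The functional $b_i\mapsto z^i$ takes on each $u_m$ the value of a nonzero polynomial at $z$. Choose $z\in\mathbb C$ outside the countably many roots and extend the functional to $W(k)$. It vanishes on no $K_m$, a contradiction.

Thus for some $m$ the map $\alpha=(a_1,\dots,a_m):W(k)\to(W_{\le N})^m$ has a linear left inverse $r$. For $\xi\in X(k)$ we get
$$F(\xi)=r^{**}\alpha^{**}F(\xi)=r\big(\varphi(a_1\xi),\dots,\varphi(a_m\xi)\big)\in W(k).\qquad∎$$

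*Proof of (b).* By Lemma 4, $W_2$ and $W_3'$ are $N$-universal, and this is all we use. Put $e=e_0+\dots+e_N$. Then $A^N=eAe$, $B^N=eBe$ and $(W_i)_{\le N}=eW_i$.

Let $P=Ae\otimes_{eAe}eW_2$. By column-finiteness $P=\bigoplus_ke_kP$. So $P$ is a graded module by Lemma 5, and $eP=eW_2$. The identity of $eW_2$ extends to an $A$-map $W_2\to P$, by universality. This map is inverse to the multiplication $P\to W_2$, since $eW_2$ generates both modules. Therefore
$$X:=B\otimes_AW_2=Be\otimes_{eAe}eW_2,\qquad eX=eBe\otimes_{eAe}eW_2 .$$

Again $X=\bigoplus_ke_kX$. By Lemmas 5 and 6, restriction is a bijection
$$\operatorname{Hom}_A(X,W_3)\longrightarrow\operatorname{Hom}_{eAe}(eX,eW_3).$$
Its composite with the isomorphism $\rho$ is $\rho^N$. ∎

## 5. Arbitrary targets

Now let $W_3=\bigoplus_\nu W_3^\nu$ be arbitrary. For homogeneous $w,w_2$, formula (5) shows that the powers of $x$ in $\mathcal Y^\nu(w,x)w_2$ lie in the class $\nu-\operatorname{wt}w-\operatorname{wt}w_2$. These classes are distinct for distinct $\nu$. So an element of $\mathcal V$ is the same as an arbitrary family $(\mathcal Y^\nu)$ of intertwining operators.

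A module map into $W_3$, or into $(W_3)_{\le N}$, is a family of module maps into the summands such that each spanning vector $[w]_{kl}\otimes w_2$ is killed by all but finitely many of them. In (b), each $(W_3^\nu)'$ is $N$-universal as a summand of $W_3'$.

Apply the one-class case to each $\nu$. The finiteness condition on the family of maps becomes the definition of $\mathcal V^\infty$ in (a) and of $\mathcal V^N$ in (b). This completes the proof of the Theorem. ∎

### Why Huang's convention must be relaxed

The following example is not part of the proof. It shows that, for infinite $\Gamma(W_3)$, neither map need be surjective on Huang's smaller space.

Let $V=M(1)$ be the Heisenberg vertex operator algebra of a four-dimensional nondegenerate quadratic space $\mathfrak h$, with Fock modules $F_\lambda$. Choose nonzero isotropic vectors $\mathbf a,\mathbf b,\mathbf c\in\mathfrak h$ with $(\mathbf a,\mathbf b)=1$ and $(\mathbf a,\mathbf c)=(\mathbf b,\mathbf c)=0$. Put
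$$W_1=M(1)\otimes\mathbb C[S,Z],\qquad W_2=M(1)\otimes\mathbb C[Z],$$
where $h(0)$ multiplies by $(h,S\mathbf a+Z\mathbf c)$ and $(h,\mathbf b-Z\mathbf c)$ respectively. Both momenta are isotropic, so these are modules with weights in $\mathbb N$.

For $s,z\in\mathbb C$, specialize $S=s$, $Z=z$ and apply the standard intertwining operator $F_{s\mathbf a+z\mathbf c}\otimes F_{\mathbf b-z\mathbf c}\to F_{s\mathbf a+\mathbf b}\{x\}$ [DL]. This gives an intertwining operator $\mathcal Y_{s,z}$ on $W_1\otimes W_2$ with
$$\mathcal Y_{s,z}(1,x)1=x^s\exp\Big(\sum_{n>0}(s\mathbf a+z\mathbf c)(-n)\frac{x^n}n\Big)e^{s\mathbf a+\mathbf b}.$$
Its target does not depend on $z$, and each $\pi_k\mathcal Y_{s,z}(w,x)w_2$ is a polynomial in $z$. So the coefficient $\mathcal Y^j$ of $z^j$ in $\mathcal Y_{1/j,z}$ is an intertwining operator.

Let $W_3=\bigoplus_{j\ge1}F_{\mathbf a/j+\mathbf b}$. The lowest weights $1/j$ of the summands are distinct modulo $\mathbb Z$. Both $W_2$ and $W_3'$ are induced from level zero over the Heisenberg Lie algebra, so the hypothesis of (b) holds with $N=0$.

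Put $\mathcal Y=\sum_j\mathcal Y^j$. Polynomiality in $z$ gives $\mathcal Y\in\mathcal V^\infty\subset\mathcal V^0$. But $\mathcal Y^j(1,x)1\ne0$ for every $j$, so $\mathcal Y(1,x)1$ involves infinitely many classes of powers of $x$. By injectivity, neither $\rho(\mathcal Y)$ nor $\rho^0(\mathcal Y)$ has a preimage in Huang's smaller space.
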